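# An $O(n\log n)$-Time Approximation Scheme for Zero-Skew and Bounded-Skew Trees

Claude

*Autonomous unpublished manuscript*

## Abstract

A clock tree must deliver a signal to many sinks at nearly the same time while using little wire. In the *bounded-skew tree* problem, we are given $n$ sinks in $\mathbb R^d$ and a number $b\ge 0$. We seek a shortest rooted Steiner tree whose root-to-sink path lengths differ by at most $b$. The case $b=0$ is the *zero-skew tree* problem. We give a deterministic $(1+\varepsilon)$-approximation algorithm that runs in $O_\varepsilon(n\log n)$ time for every fixed dimension and $L_p$-norm. It meets the skew bound exactly, and the root may be free or prescribed. This is the first approximation scheme for either problem. The best previous ratios in the rectilinear plane, dating from 2001, were $3$ for zero skew and $9$ for bounded skew.

## 1 Introduction

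Connecting points by a short network is one of the basic tasks of geometric optimization. When length is the only concern, the task is well understood. Arora [1] and Mitchell [15] gave approximation schemes for geometric Steiner trees, and Rao and Smith [16] obtained running time $O_\varepsilon(n\log n)$ in fixed dimension. (Subscripts of $O$ list the parameters on which the hidden constant may depend.)

The clock network of a circuit has a second requirement: the signal leaving the root must reach all sinks almost simultaneously. In the *linear delay* model, the arrival time at a sink is the length of its path from the root, and the *skew* is the largest difference between two arrival times. Two versions of the design problem are standard. A *zero-skew tree* has equal arrival times, and a *bounded-skew tree* has skew at most a given number $b$. In both versions the total wire length is to be minimized.

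These problems have been studied since the early 1990s. Kahng, Cong and Robins [14] built clock trees by recursive geometric matching. The deferred-merge embedding algorithm [4, 6, 9] finds an optimal rectilinear zero-skew tree for a *given* topology, and Cong et al. [8] extended that approach to bounded skew. The first constant-factor guarantees are due to Charikar et al. [7]. They proved that the zero-skew problem is NP-hard in general metrics, and obtained ratios $2e\approx5.44$ for zero skew and $16.86$ for bounded skew. With a free root, Zelikovsky and Măndoiu [17] obtained ratios $4$ and $14$ in general metrics, and $3$ and $9$ in the rectilinear plane. To our knowledge, these ratios have not been improved; see also the compendium [12].

The schemes for Steiner trees do not carry over directly. They reroute and reconnect parts of an optimal tree, and each such change alters the arrival times of all sinks below it. This leaves the following question.

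> **Question.** Do geometric zero-skew and bounded-skew trees admit a polynomial-time approximation scheme that does not relax the skew bound?

We show that they do, and that near-linear time suffices.

### 1.1 Our results

A *routing tree* for a finite set $S\subseteq\mathbb R^d$ is a rooted tree whose vertices have locations in $\mathbb R^d$ and whose leaves are located bijectively at the points of $S$. Every edge $e$ has a *length* $|e|$ that is at least the distance between its ends. The length $|T|$ of the tree is the sum of its edge lengths, and its skew is the largest difference between the lengths of two root-to-leaf paths. This is the formulation of [17]: wires may be elongated, and they may cross.

> **Bounded-Skew Tree**
>
> **Input:** A set $S$ of $n$ sinks in $\mathbb R^d$, a number $b\ge0$, and optionally a source $o\in\mathbb R^d$.
>
> **Goal:** Find a shortest routing tree for $S$ with skew at most $b$, rooted at $o$ if a source is given.

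We use the real RAM with the floor function and constant-time distance evaluation.

**Theorem 1.** *Fix $d\ge1$ and $p\in[1,\infty]$. For every $\varepsilon>0$, Bounded-Skew Tree in $\mathbb R^d$ under the $L_p$-norm has a deterministic $(1+\varepsilon)$-approximation algorithm running in $O_\varepsilon(n\log n)$ time. This includes the zero-skew case $b=0$.*

The running time depends neither on $b$ nor on the spread of the points. For large $b$ the problem is the Steiner tree problem, which is strongly NP-hard in the rectilinear plane [11]. Hence Theorem 1 cannot be strengthened to a fully polynomial scheme unless P = NP.

The algorithm first splits the tree into independent layers according to the remaining distance to the sinks, and then splits each layer by a grid. Inside a grid cell, the arrival times are controlled by a skeleton with constantly many edges. What remains is a Steiner problem with constantly many length budgets. A final step removes a small violation of the skew bound at small cost.

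Several ingredients come from earlier work. Bounding the length of a clock tree scale by scale goes back to Charikar et al. [7]. Our first two reductions use the shifting technique [2, 13]. Shifting over scales and then over space, on a penalized objective, was used by Bandyapadhyay and Xue [3] for many-to-many matching. Section 3.4 adapts the light Steiner spanners ("banyans") of Rao and Smith [16] and the bottom-up patching of Arora [1] to length budgets.

**Organization.** Section 2 fixes notation and collects tools. Section 3 proves Theorem 1, and Section 4 lists some remaining problems.

## 2 Preliminaries

**Basic notation.** Hidden constants may depend on $d$ and $p$. We write $[k]=\{1,\dots,k\}$, and logarithms in running times are at least $1$. The $L_p$-norm is denoted by $\|\cdot\|$, and $\mathsf{mst}(P)$ is the length of a minimum spanning tree of $P$. For a walk or a multiset of edges, $|\cdot|$ denotes total length. We identify a vertex with its location when no confusion can arise.

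**Heights.** A *routing forest* is defined like a routing tree but may have several roots. By adding edges of length zero, we assume that no root is a leaf. We equip routing forests with *heights* $h$ such that $h(u)-h(v)=|uv|$ whenever $u$ is the parent of $v$. Thus lengthening an edge lowers everything below it.

An edge can be *subdivided* at any intermediate height, by placing a new vertex proportionally along its segment. *Pruning* a forest to a set of leaves keeps only the paths from the roots to those leaves. Let $N_T(t)$ be the number of edges $uv$ of $T$ with $h(v)<t\le h(u)$.

**Fact 2.** *We have $|T|=\int N_T(t)\,dt$. If every leaf has height at most $\beta$, then $N_T$ is non-increasing on $(\beta,\infty)$.*

*Proof.* Each edge contributes its length to the integral. Let $\beta<t<t'$. Starting with each edge counted at $t'$, descend to a leaf. These paths are edge-disjoint, and each contains an edge counted at $t$. ∎

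**Grids and nets.** All grids are axis-parallel and have half-open cubic cells. An *$a$-net* of $P$ is obtained by keeping one point of $P$ in each nonempty cell of a grid of side $a/d$. Every point of $P$ is within distance $a$ of its representative, and a ball of radius $a$ contains $O(1)$ net points. The following bounds are standard.

**Fact 3.**

1. *A connected union of segments containing $P$ has length at least $\mathsf{mst}(P)/2$.*
2. *A connected union of segments of length $w$ meets the closures of $O(1+w/a)$ cells of a grid of side $a$.*
3. *Any $c$ points in a cube of side $a$ can be joined in $O(c)$ time by a path of length $O(ac^{1-1/d})$.*

*Proof.* For the first two claims, double the segments and take an Euler tour. Shortcutting the tour gives the first claim, and cutting it into parts of length at most $a$ gives the second. For the third, divide the cube into $\lceil c^{1/d}\rceil^d$ equal subcubes and visit them in snake order. ∎

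**Spanners.** A *$t$-spanner* of $P$ is a graph on $P$ in which any $x,y\in P$ are joined by a path of length at most $t\|x-y\|$. The next result holds in every metric of bounded doubling dimension, and hence in our setting.

**Lemma 4 (Filtser and Solomon [10]).** *For $0<\alpha<1/2$, a $(1+\alpha)$-spanner of $P$ with $O_\alpha(|P|)$ edges and length $O_\alpha(\mathsf{mst}(P))$ can be computed in $O_\alpha(|P|\log|P|)$ time.*

In particular, a minimum spanning tree of such a spanner gives a number between $\mathsf{mst}(P)$ and $2\,\mathsf{mst}(P)$ in $O(|P|\log|P|)$ time.

## 3 The approximation scheme

It suffices to obtain ratio $1+O(\varepsilon)$ for all sufficiently small $\varepsilon$. If a source is given, let $\phi(x)=\|x-o\|$ and $S^+=S\cup\{o\}$. Otherwise, let $\phi\equiv0$ and $S^+=S$. An edge from the source to the root does not affect the skew. We may therefore leave the root free and minimize
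$$\mathsf{val}(T)=|T|+\phi(\text{root of }T).$$
Denote the optimum by $\mathsf{OPT}$. This minimum and the others below exist by compactness, since only finitely many shapes remain after suppressing non-root vertices with one child.

Compute $W$ with $\mathsf{mst}(S^+)\le W\le2\,\mathsf{mst}(S^+)$. Fact 3 gives $W\le4\,\mathsf{OPT}$. The case $W=0$ is trivial. Until Section 3.5, we assume
$$0<\varepsilon W/n\le b\le W. \tag{1}$$

Our subproblems ask for forests, with a penalty on each root that pays for connecting it later. For a routing forest $F$ and $\tau>0$, define
$$\mathsf{cost}_\tau(F)=|F|+\sum_{v\text{ a root of }F}\big(5\tau+\min\{\tau,\phi(v)\}\big).$$
For $0<\beta\le\tau$, the subproblem $\mathbf{Prob}(P,\beta,\tau)$ minimizes $\mathsf{cost}_\tau$ over the routing forests for $P$ whose leaves have heights in $[0,\beta]$ and whose roots have heights at most $\tau$. Its optimum is denoted by $\mathsf{opt}(P,\beta,\tau)$.

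A *$\delta$-solution* of this subproblem is a routing forest for $P$ with leaf heights in $[0,(1+\delta)\beta]$, root heights at most $2\tau$, and $\mathsf{cost}_\tau$ at most $(1+\delta)\,\mathsf{opt}(P,\beta,\tau)$.

Sections 3.1–3.3 reduce the problem in three steps to a problem about walks, which Section 3.4 solves. Section 3.5 restores the exact skew bound and removes assumption (1).

### 3.1 First reduction

We first reduce to subproblems in which $\tau/\beta$ is bounded.

**Lemma 5.** *Suppose that, for all $\delta\in(0,1)$ and $\Lambda\ge1$, a $\delta$-solution of any $\mathbf{Prob}(P,\beta,\tau)$ with $\tau\le\Lambda\beta$ can be computed in $O_{\delta,\Lambda}(|P|\log|P|)$ time. Then a routing tree $T$ for $S$ with skew at most $(1+\varepsilon^2)b$ and $\mathsf{val}(T)\le(1+O(\varepsilon))\mathsf{OPT}$ can be computed in $O_\varepsilon(n\log n)$ time.*

The idea is to cut the tree at a sparse sequence of heights. Above a cut at height $\tau$, it is enough to serve a $\tau$-net of the sinks. Reconnecting the layers costs $O(\tau)$ per cut edge, which is small in total for a suitable shift of the sequence.

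Set $\ell=\lceil1/\varepsilon\rceil$, $\Lambda=2^\ell$ and $\delta=\varepsilon/\Lambda\le\varepsilon^2$. For a shift $a\in[\ell]$, define
$$\tau_0=b,\qquad \tau_i=2^{a+(i-1)\ell}\,b\quad(i\ge1).$$
Let $P_1=S$, and let $P_{i+1}$ be a $\tau_i$-net of $P_i$. For $i=1,2,\dots$, compute a $\delta$-solution $F_i$ of $\mathbf{Prob}(P_i,\tau_{i-1},\tau_i)$. Write $\mathsf{cost}_i$ for its cost and $\mathsf{opt}_i$ for the optimum. Stop at the first index $z$ with $\mathsf{cost}_z<6\tau_z$.

The process stops at the latest when $\tau_i\ge2nW$. Indeed, a star with edges of length $W$, centered at the source (or at a sink if there is no source), then shows that $\mathsf{opt}_i\le5.5\tau_i$. Thus $z=O(\log(n/\varepsilon))$ by (1). Fact 3 gives $|P_{i+1}|=O(1+W/\tau_i)$, so $\sum_{i\le z}|P_i|=O(n/\varepsilon)$. The computation therefore takes $O_\varepsilon(n\log n)$ time.

**Observation 6.** *The forests can be combined into a routing tree $T_a$ for $S$ with skew at most $(1+\delta)b$ and*
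$$\mathsf{val}(T_a)\le\sum_{i=1}^z\mathsf{cost}_i-5\tau_z+2\sum_{i=1}^{z-1}\tau_i|P_{i+1}|.$$

*Proof.* Since $\mathsf{cost}_z<6\tau_z$, the forest $F_z$ is a single tree and $\mathsf{val}(F_z)=\mathsf{cost}_z-5\tau_z$. For each $i\in[z-1]$, lengthen the leaf edges of $F_{i+1}$ until all its leaves have height $0$. This adds at most $2\tau_i|P_{i+1}|$.

A root $v$ of $F_i$ is within distance $h(v)\le2\tau_i$ of $P_i$, and hence within $3\tau_i$ of a leaf of $F_{i+1}$. Hang $v$ from that leaf by an edge of length $5\tau_i-h(v)\in[3\tau_i,5\tau_i]$. The penalty of $v$ pays for this edge.

Adding $5(\tau_1+\dots+\tau_{i-1})$ to the heights in each $F_i$ gives consistent heights on the resulting tree. Prune it to the leaves of $F_1$, whose heights still lie in $[0,(1+\delta)b]$. ∎

**Observation 7.** *Some $a\in[\ell]$ satisfies $\mathsf{val}(T_a)\le(1+O(\varepsilon))\mathsf{OPT}$.*

*Proof.* Let $T^*$ be an optimal tree, with its lowest leaf at height $0$, and write $N=N_{T^*}$. Its leaves have heights in $[0,b]$, and its root has height at most $\mathsf{OPT}$. For a shift $a$, let $y\ge1$ be the first index with $\tau_y>2\,\mathsf{OPT}$. As $b\le4\,\mathsf{OPT}$, we have $\tau_y\le4\Lambda\,\mathsf{OPT}$. Put
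$$\Delta_a=\sum_{i=1}^{y-1}\tau_i\,(1+N(\tau_i)).$$
Each number $t=2^jb\le2\,\mathsf{OPT}$ with $j\ge1$ occurs in exactly one of these sums. These numbers add up to at most $4\,\mathsf{OPT}$, and Fact 2 gives $tN(t)\le2\int_{t/2}^tN$. Hence $\sum_a\Delta_a\le6\,\mathsf{OPT}$. Fix $a$ with $\Delta_a\le6\varepsilon\,\mathsf{OPT}$.

For $i\in[y]$, remove the part of $T^*$ above height $\tau_i$. At most $1+N(\tau_i)$ trees remain, and every sink is within distance $\tau_i$ of one of their roots. Therefore
$$|P_{i+1}|=O(1+N(\tau_i)). \tag{2}$$

Pruning this forest to $P_i$ gives a feasible solution of the $i$-th subproblem. For $i\ge2$, its part below height $\tau_{i-1}$ has length at most $\tau_{i-1}|P_i|$. The remaining parts of these $y$ solutions occupy disjoint height ranges of $T^*$, so their total length is at most $|T^*|$. The penalties are at most $6\tau_i(1+N(\tau_i))$ for $i<y$. For $i=y$, the only root is that of $T^*$. Together with (2), this yields
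$$\sum_{i=1}^y\mathsf{opt}_i\le\mathsf{OPT}+5\tau_y+O(\Delta_a)\le5\tau_y+(1+O(\varepsilon))\mathsf{OPT}. \tag{3}$$

In particular, $(1+\delta)\mathsf{opt}_y<6\tau_y$, so $z\le y$. Moreover,
$$\sum_{i=1}^z\mathsf{cost}_i-5\tau_z\le(1+\delta)\sum_{i=1}^y\mathsf{opt}_i-5\tau_y.$$
This is immediate if $z=y$, and follows from $\mathsf{opt}_y\ge5\tau_y$ otherwise. Observation 6, (2) and (3) now give $\mathsf{val}(T_a)\le(1+O(\varepsilon))\mathsf{OPT}+5\delta\tau_y$. The last term is at most $20\varepsilon\,\mathsf{OPT}$. ∎

Trying all $\ell$ shifts and returning the best tree proves Lemma 5.

### 3.2 Second reduction

Call $\mathbf{Prob}(Q,\beta,\tau)$ *$K$-local* if $\tau\le K\beta$ and $Q$ lies in a cube of side $K\beta$.

**Lemma 8.** *Suppose that, for all $\delta\in(0,1)$ and $K\ge1$, a $\delta$-solution of any $K$-local subproblem on a set $Q$ can be computed in $O_{\delta,K}(|Q|\log|Q|)$ time. Then the hypothesis of Lemma 5 holds.*

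In a feasible forest, the sinks of one tree are close together. A coarse shifted grid rarely separates them, and when it does we can afford to duplicate the tree.

Consider $\mathbf{Prob}(P,\beta,\tau)$ with $\tau\le\Lambda\beta$, and set $r=\lceil3d2^d/\delta\rceil$. For $a\in[r]$, let $\mathcal Q_a$ be the partition of $P$ by the grid with hyperplanes $x_i=3\tau(a+rj)$, where $i\in[d]$ and $j\in\mathbb Z$.

**Observation 9.** *Some $a\in[r]$ satisfies $\sum_{Q\in\mathcal Q_a}\mathsf{opt}(Q,\beta,\tau)\le(1+\delta/3)\,\mathsf{opt}(P,\beta,\tau)$.*

*Proof.* The sinks of a tree in an optimal forest lie in a cube of side $2\tau$. In each direction, at most one hyperplane with $x_i\in3\tau\mathbb Z$ separates two of them. They are therefore split for at most $d$ shifts, and then into at most $2^d$ parts.

Give each part a copy of the tree, pruned to that part. No copy costs more than the original tree. Averaged over the shifts, the total cost grows by a factor of at most $1+d2^d/r\le1+\delta/3$. ∎

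Every part defines a $3r\Lambda$-local subproblem. For each shift, we take the union of $(\delta/3)$-solutions of its parts, and we return the cheapest union. Since $(1+\delta/3)^2\le1+\delta$, this proves Lemma 8.

### 3.3 Third reduction

A local subproblem can still contain arbitrarily many sinks. We next replace their individual timing constraints by constantly many length budgets.

An instance of the *walk problem* consists of a finite set $X\subseteq\mathbb R^d$, pairs $(s_i,t_i)$ of points of $X$ with budgets $B_i\ge\|s_i-t_i\|$ for $i\in[k]$, and a number $U\ge\mathsf{mst}(X)+\sum_iB_i$. A *network* consists of polygonal walks $\gamma_i$ from $s_i$ to $t_i$ and a set $E$ of segments. We require that every point of $X$ is a vertex of a walk, or is connected to such a vertex in the graph with edge set $E$.

Let $f^*$ be the minimum of $|E|$ over networks with $|\gamma_i|\le B_i$ for all $i$. A network is *$\xi$-accurate* if $|\gamma_i|\le B_i+\xi U$ for all $i$ and $|E|\le f^*+\xi U$.

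**Lemma 10.** *Suppose that, for all $k$ and $\xi\in(0,1)$, a $\xi$-accurate network can be computed in $O_{k,\xi}(|X|\log|X|)$ time. Then the hypothesis of Lemma 8 holds.*

We guess how an optimal forest serves a fine net of the sinks. The low edges of this skeleton become the walks. The other sinks are first connected without regard to timing, and the resulting trees are then cut into shallow pieces.

Consider a $K$-local subproblem on $Q$. Scale so that $\beta=1$, and abbreviate its objective and optimum by $\mathsf{cost}$ and $\mathsf{opt}$. Joining the trees of an optimal forest through their sinks and applying Fact 3 gives
$$\mathsf{opt}\ge5,\qquad \mathsf{mst}(Q)\le2dK\cdot\mathsf{opt}. \tag{4}$$
Let $\theta=\delta/(cK)$ for a sufficiently large constant $c$ depending only on $d$. Let $R$ be a $\theta^2$-net of $Q$. Fix an upper bound $\kappa=O_{\delta,K}(1)$ on $4|R|$, and set $\mu=\theta/(5\kappa)$.

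A *sketch* is a routing forest $\Sigma$ for $R$, with some edges marked *low*, such that:

1. it has at most $\kappa$ vertices, and its non-leaf vertices lie in $(\mu/d)\mathbb Z^d$;
2. all heights are multiples of $\mu$ in $[-\theta,\tau+\theta]$;
3. every leaf edge is low, and both ends of every low edge have height at most $1+2\theta$.

Every vertex of a sketch is within distance $\tau+2\theta$ of $R$, so there are $O_{\delta,K}(1)$ sketches. A sketch defines a walk problem with one pair for each low edge, whose budget is the length of that edge. The set $X$ consists of $Q$ and the ends of the low edges. Denote the optimum of this walk problem by $f^*(\Sigma)$.

**Observation 11.** *Some sketch $\Sigma$ satisfies $\mathsf{cost}(\Sigma)+f^*(\Sigma)\le(1+2\theta)\,\mathsf{opt}$.*

*Proof.* Take an optimal forest $F^*$, and subdivide at height $1+\theta$ every edge that strictly crosses this height. Let $A$ be $F^*$ pruned to $R$. The *key* vertices of $A$ are its roots, its leaves, its branching vertices, and the first vertex of height at most $1+\theta$ on each root-to-leaf path. There are at most $4|R|$ of them, and they divide $A$ into paths.

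Replace each path by one edge of the same length, obtaining a forest $\Sigma^*$. Mark an edge low if its upper end has height at most $1+\theta$, and use the corresponding path as its walk. In $A$, the parent of every leaf has height at most $1+\theta$. Thus all leaf edges are low, and every vertex of $A$ of height at most $1+\theta$ lies on a walk.

Let $E$ consist of the segments of the edges of $F^*$ outside $A$. These edges form *branches*: entire trees with no sink in $R$, and subtrees hanging by one edge from a vertex of $A$. A branch hanging at height at most $1+\theta$ is already connected to a walk. Every other branch contributes at least $\theta$ to $\mathsf{cost}(F^*)$, since it pays a root penalty or descends from above $1+\theta$ to height at most $1$. For each such branch, add to $E$ a segment of length at most $\theta^2$ from one of its sinks to $R$. This gives a network with
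$$\mathsf{cost}(\Sigma^*)+|E|\le(1+\theta)\,\mathsf{opt}.$$

Finally, move each non-leaf vertex of $\Sigma^*$ by at most $\mu$ to a point of $(\mu/d)\mathbb Z^d$. Replace each length $|e|$ by a multiple of $\mu$ in $[|e|+2\mu,|e|+3\mu]$, and round the root heights up to multiples of $\mu$. No height changes by more than $3\kappa\mu\le\theta$, so we obtain a sketch. Since $\phi$ is $1$-Lipschitz, the cost grows by at most $4\kappa\mu\le\theta\le\theta\,\mathsf{opt}$. Each walk, extended to the new locations of its ends, respects its new budget. ∎

**Observation 12.** *Under the hypothesis of Lemma 10, any sketch $\Sigma$ can be turned in $O_{\delta,K}(|Q|\log|Q|)$ time into a routing forest for $Q$ with leaf heights in $[0,1+7\theta]$, root heights at most $2\tau$, and cost at most*
$$\mathsf{cost}(\Sigma)+(1+\theta)f^*(\Sigma)+O(\theta)\,(1+\mathsf{mst}(Q)).$$

*Proof.* Compute $W_Q\in[\mathsf{mst}(Q),2\,\mathsf{mst}(Q)]$. Let $C_0\ge1$ be a constant, depending on $\delta$ and $K$, that bounds the length of any sketch plus the sum of the distances from its vertices to $Q$. Then $U=W_Q+C_0$ is a permissible parameter for the walk problem. Compute a $\xi$-accurate network for $\xi=\mu\theta/(2C_0)$. We distinguish two cases.

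- If $W_Q\le C_0/\theta$, then $\xi U\le\mu$. Lengthen every low edge by $\mu$, and replace it by a path of that length through the vertices of its walk. Heights drop by at most $\kappa\mu\le\theta$, and the cost grows by at most $\theta$. Call the vertices of these paths *anchors*. Here $|E|\le f^*(\Sigma)+\theta$.
- If $W_Q>C_0/\theta$, then $U\le2W_Q$. Keep $\Sigma$ unchanged, call the ends of its low edges *anchors*, and add all segments of the walks to $E$. Now $|E|\le f^*(\Sigma)+C_0+(\kappa+1)\xi U\le f^*(\Sigma)+2\theta W_Q$.

In both cases, the anchors include the leaves of $\Sigma$ and have heights in $[-2\theta,1+2\theta]$. A graph search in $E$ gives disjoint trees that cover $Q$, each rooted at the location of an anchor.

Process the non-root vertices $v$ of these trees bottom-up. If no point of $Q$ remains in the subtree of $v$, discard $v$. Otherwise, let $g(v)$ be the largest tree distance from $v$ to such a point. If $g(v)$ plus the length of the parent edge of $v$ exceeds $\theta$, delete that edge and call the subtree of $v$ a *piece*.

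By construction, $g(v)\le\theta$ always holds, and every point of $Q$ outside the pieces is within tree distance $\theta$ of its root. The pieces, each taken with its deleted edge, are edge-disjoint and have length more than $\theta$. Hence there are at most $|E|/\theta$ pieces.

Re-root each piece at one of its points $q\in Q$. Hang it by an edge of length $\theta^2$ from the leaf of $\Sigma$ that represents $q$ in $R$. Attach the remainder of each tree at its anchor. The total length added is at most $(1+\theta)|E|$.

Every point of $Q$ now lies at a vertex at most $2\theta+\theta^2\le3\theta$ below an anchor. Give it a leaf there by an edge of length zero, and prune to these leaves. Their heights lie in $[-5\theta,1+2\theta]$. Raising all heights by $5\theta$ completes the construction, as $\tau+6\theta\le2\tau$. ∎

We apply Observation 12 to every sketch and keep the cheapest result. By Observation 11 and (4), its cost is at most $(1+O(K\theta))\,\mathsf{opt}$. For sufficiently large $c$, it is a $\delta$-solution. This proves Lemma 10.

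### 3.4 Solving the walk problem

After the three reductions, the following lemma is what we need.

**Lemma 13.** *For all $k$ and $\xi\in(0,1)$, a $\xi$-accurate network can be computed in $O_{k,\xi}(|X|\log|X|)$ time.*

We first build a light graph that contains a nearly optimal network. We then contract cheap groups of vertices so that every quadtree cell has a boundary of constant size. Finally, a dynamic program tracks the $k+1$ lengths approximately. The case $|X|=1$ is trivial, so assume $|X|\ge2$.

**Observation 14.** *For $0<\alpha<1/2$, one can compute in $O_\alpha(|X|\log|X|)$ time a connected geometric graph $H$ whose vertices include $X$, with $O_\alpha(|X|)$ edges and length $O_\alpha(U)$. It contains a network with $|\gamma_i|\le B_i+O(\alpha)U$ for all $i$ and $|E|\le f^*+O(\alpha)U$.*

*Proof.* Use Lemma 4 to compute a $2$-spanner $G$ of $X$. Start with $Z=X$. For each edge $xy$ of $G$, of length $\ell$, add to $Z$ the points of $x+(\alpha\ell/d)\mathbb Z^d$ within $L_\infty$-distance $4\ell/\alpha$ of $x$. Then $|Z|=O_\alpha(|X|)$ and $\mathsf{mst}(Z)=O_\alpha(\mathsf{mst}(X))$. Let $H$ be the $(1+\alpha)$-spanner of $Z$ given by Lemma 4. It remains to find the network.

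*A normal form.* We represent an optimal network by $k$ disjoint abstract trees whose vertices have locations. The $i$-th tree contains a path, its *spine*, that represents $\gamma_i$ and whose ends have degree one. The other edges are *free* and represent $E$. The remaining vertices of degree one correspond bijectively to $X'=X\setminus\{s_1,t_1,\dots,s_k,t_k\}$. All other vertices have degree three and are called *inner*.

To obtain this form, keep a forest in $E$ with one walk vertex in each component, and attach each component to one occurrence of that vertex. Add pendant edges of length zero for the walk ends and the points of $X'$. Then delete unused branches, shortcut vertices of degree two, and split vertices of larger degree by edges of length zero. No length increases. Since $f^*\le\mathsf{mst}(X)$, the total length is at most $U$.

Root the $i$-th tree at $s_i$. Every inner vertex $u$ has a child joined to it by a free edge. Call one such child *left* and the other child *right*. Let $\pi(u)$ be the path that goes from $u$ to its left child and then follows right children to a leaf. These paths consist of free edges and are pairwise edge-disjoint, a device also used in [5].

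Let $q(u)\in X$ be the end of $\pi(u)$. For a leaf $u$, let $\pi(u)$ be empty and let $q(u)$ be its location. For an inner vertex $u$ with children $v,v'$, put
$$\rho(u)=|uv|+|\pi(v)|+|uv'|+|\pi(v')|.$$
Edge-disjointness gives $\sum_u\rho(u)\le2U$.

*An exchange argument.* The graph $G$ has a path from $q(v)$ to $q(v')$ of length at most $2\rho(u)$. This path stays within distance $3\rho(u)$ of $u$. Let $\ell(u)$ be the length of its longest edge. We claim that every free child edge $e$ of $u$ satisfies $|e|\le\ell(u)$.

Let $Y\subseteq X'$ be the set of points whose leaves lie below $e$. Exactly one of $q(v),q(v')$ belongs to $Y$, so the path contains an edge from $Y$ to $X\setminus Y$. Replacing $e$ by that edge gives a network with the same walks. The claim follows from optimality.

*Moving the vertices.* Call $u$ *good* if $\ell(u)\ge\alpha\rho(u)$, and *bad* otherwise. If $u$ is good, the lattice placed around that longest edge contains a point within distance $\alpha\ell(u)\le2\alpha\rho(u)$ of $u$.

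If $u$ is bad, follow $\pi(u)$ to its first vertex $z(u)$ that is good or a leaf. All edges traversed are free child edges of bad vertices. Over all bad $u$, they therefore have total length at most $2\alpha\sum_{u\text{ bad}}\rho(u)$. The vertices $z(u)$ are distinct, because the paths are edge-disjoint. Consequently,
$$\sum_{u\text{ inner}}\operatorname{dist}(u,Z)\le4\alpha\sum_{u\text{ good}}\rho(u)+2\alpha\sum_{u\text{ bad}}\rho(u)\le8\alpha U.$$

Move every inner vertex to its nearest point of $Z$. The increases in edge lengths sum to at most $24\alpha U$. Replacing each edge by a shortest path in $H$ loses a further factor of at most $1+\alpha$. ∎

Let $H$ have $m$ edges and length $w$. Fix $\zeta\in(0,1)$, and scale so that $w=m/\zeta$. Each vertex of $H$ has a *home cube* in the unit grid $\Gamma_0$. Subdivide every edge at the hyperplanes of $\Gamma_0$ that separate the home cubes of its ends, in order along the edge, breaking ties arbitrarily. Call the new vertices *crossings*. There are at most $d(w+m)=O(w)$ of them.

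Each resulting edge, possibly of length zero, is assigned to the unit cube that it traverses. The edges at an original vertex are assigned to its home cube. The two edges at a crossing are assigned to cubes sharing a facet, and we say that the crossing *belongs* to that facet and to its hyperplane. An edge is *inside* a larger cell if its unit cube is.

We consider grids $\Gamma_0,\dots,\Gamma_J$, where $J=\lceil\log_2w\rceil$ and $\Gamma_j$ keeps every second hyperplane of $\Gamma_{j-1}$ in each direction.

**Observation 15.** *In $O_\zeta(m\log m)$ time, one can choose these grids, partition the vertices into groups, and connect each group by a tree of segments called links, such that:*

1. *the links have total length $O(\zeta w)$;*
2. *for every cell $C$ of every $\Gamma_j$, only $O_\zeta(1)$ groups are incident to edges both inside and outside $C$;*
3. *the edges inside a unit cube are incident to $O_\zeta(1)$ groups.*

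*Proof.* The original vertices in each unit cube form one group. Linking these groups costs at most $dm=d\zeta w$. The crossings start as singleton groups, and we only merge crossings that belong to the same hyperplane.

Set $r=\lceil\zeta^{-d}\rceil$ and perform rounds $j=0,\dots,J$. A group of crossings is *alive* in round $j$ if its hyperplane is in $\Gamma_j$. For $j\ge1$, begin the round by choosing $\Gamma_j$ so that, in each direction, at most half of the previously alive groups stay alive.

In every round, whenever $c>r$ groups belong to one facet of a cell of $\Gamma_j$, merge them. By Fact 3, one member from each can be linked at cost
$$O(2^jc^{1-1/d})\le O(\zeta)\cdot2^j(c-1).$$

Consider the potential $2^j\cdot(\text{number of alive groups})$. It is initially $O(w)$, does not increase when we pass to the next grid, and drops by $2^j(c-1)$ in a merge. This proves the first claim. It also shows that round $j$ handles $O(w/2^j)$ groups, so sorting them by facet in every round takes $O(w\log w)$ time in total.

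For the second claim, take a final group with edges inside and outside a cell $C$ of $\Gamma_j$. It must consist of crossings. Suppose its hyperplane is not in $\Gamma_j$. Then the group belongs to a facet between two cells of a finer grid that lie in the same cell of $\Gamma_j$. All its edges are inside that cell, a contradiction. So its hyperplane is in $\Gamma_j$, and it contains a crossing that belongs to a facet of $C$. Each of the $2d$ facets had at most $r$ groups after round $j$, and later rounds only merge groups. This gives the bound $2dr$.

Similarly, the edges inside a unit cube are incident to at most $2dr+1$ groups. ∎

Contract every group and delete the loops. Among parallel edges inside the same unit cube, keep a shortest one. Call the resulting graph $H'$, and identify the points of $X$ with their groups. Each unit cube now contains $O_\zeta(1)$ edges.

A *plan* is a tuple $(D_0,\dots,D_k)$ of multisets of edges of $H'$, each with multiplicities at most two. Write $D_*$ for their union. A plan is *valid* if $D_i$ forms a walk from $s_i$ to $t_i$ for every $i\in[k]$, and every point of $X$ and every edge of $D_0$ is connected in $D_*$ to some $s_i$.

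**Observation 16.** *A network in $H$ gives a valid plan with $|D_0|\le|E|$ and $|D_i|\le|\gamma_i|$. Conversely, a valid plan gives, in $O_{k,\zeta}(m)$ time, a network with $|E|\le|D_0|+O(\zeta w)$ and $|\gamma_i|\le|D_i|+O(\zeta w)$.*

*Proof.* Map the network to $H'$. While an edge occurs more than twice in one multiset, remove two copies. This preserves connectivity and degree parities. Then delete the edges of $D_0$ that are not connected to a walk. The resulting plan is valid.

Conversely, let $E$ consist of $D_0$ and all links. To obtain $\gamma_i$, undo the contractions in $D_i$. We want odd degree exactly at $s_i$ and $t_i$, or nowhere if $s_i=t_i$. Each group visited by the walk has an even number of members with the wrong parity. Its links form a tree, so some subset of them corrects these parities. Add those links once and the other links of the group twice. The resulting multigraph is connected and has an Euler walk $\gamma_i$ from $s_i$ to $t_i$. This walk visits every member of every visited group, so $E$ connects each point of $X$ to a walk. ∎

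**Observation 17.** *In $O_{k,\zeta}(m\log m)$ time, one can compute a list of implicitly represented valid plans, together with their lengths, with the following property. For every valid plan $(D_i)$, some listed plan $(D_i')$ satisfies $|D_i'|\le|D_i|+2\zeta w$ for $0\le i\le k$.*

*Proof.* Arrange the cells that contain edges into a tree by inclusion. The cells of $\Gamma_j$ have level $j$, and the whole space is the root, at level $J+1$. By Fact 3, level $j$ has $O(w/2^j)$ cells. Every cell has $O(1)$ children.

For a cell $C$, let $\partial C$ consist of all $s_i,t_i$ and all vertices incident to edges both inside and outside $C$. This set has size $O_{k,\zeta}(1)$. A plan using only edges inside $C$ is *admissible* if:

- every vertex not in $\partial C$ that is incident to an edge inside $C$ has even degree in each of $D_1,\dots,D_k$, and has positive degree in $D_*$ if it contains a point of $X$;
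- in each of $D_1,\dots,D_k,D_*$, every component with an edge meets $\partial C$.

The *signature* of the plan records the following for each of $D_1,\dots,D_k,D_*$: which vertices of $\partial C$ are connected to one another, and whether the degree of each is zero, odd, or positive and even. There are $O_{k,\zeta}(1)$ signatures.

An admissible plan restricts to admissible plans in the children. Plans in different children meet only at boundary vertices. Therefore the signatures of admissible child plans determine whether their union is admissible and, if so, its signature. At the root, a plan is valid exactly when it is admissible and, for each $i\in[k]$, its signature shows the parities of an $s_i$–$t_i$ walk and shows that $D_i$ connects all boundary vertices of positive $D_i$-degree to $s_i$.

We compute a table for each cell, bottom-up. At level $0$, the candidates are all admissible plans. At higher levels, they are all admissible unions of one entry from each child's table. Let $C$ have level $j$, and let $w_C$ be the total length of the edges inside it. The length vectors of its candidates lie in $[0,2w_C]^{k+1}$. Divide this box by a grid of side $\zeta w_C/(j+1)^2$, and keep one candidate for each combination of signature and grid cell. If $w_C=0$, keep one candidate per signature. An entry stores its signature, its lengths, and pointers to the child entries.

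By induction, every admissible plan in $C$ has a table entry with the same signature whose lengths exceed its own by at most
$$\zeta w_C\sum_{i=0}^j\frac1{(i+1)^2}\le2\zeta w_C.$$
Indeed, the errors of the children add up, as do their edge lengths, and the selection in $C$ contributes the last term of the sum. We return the valid entries at the root.

A table at level $j$ has $O_{k,\zeta}((j+1)^{2k+2})$ entries. After the cell tree is built by sorting, the time is
$$\sum_jO_{k,\zeta}\!\left(\frac{w}{2^j}\,(j+1)^{O(k)}\right)=O_{k,\zeta}(m).\qquad∎$$

To finish, choose $\alpha$ to be a sufficiently small constant multiple of $\xi$. Since $w=O_\alpha(U)$, we can choose $\zeta$, depending only on $\alpha$, so that $\zeta w\le\alpha U$. By Observations 14, 16 and 17, the list contains a plan with $|D_0|\le f^*+\xi U/2$ and $|D_i|\le B_i+\xi U/2$ for all $i\in[k]$.

Among the listed plans that satisfy the latter $k$ inequalities, take one minimizing $|D_0|$. Observation 16 converts it to a network and adds at most $\xi U/2$ to each length. This proves Lemma 13.

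### 3.5 Putting everything together

Under assumption (1), Lemmas 5, 8, 10 and 13 give a routing tree of value at most $(1+O(\varepsilon))\mathsf{OPT}$ and skew at most $(1+\varepsilon^2)b$, in $O_\varepsilon(n\log n)$ time. After suppressing non-root vertices with one child, it has $O(n)$ vertices.

We must still delay the sinks that are reached too early. Lengthening their leaf edges separately could be expensive, so we let them share the extra wire.

**Lemma 18.** *Let $b>0$ and $0<\varepsilon\le1/2$. A routing tree $T$ with $O(n)$ vertices and skew at most $(1+\varepsilon^2)b$ can be converted in $O(n\log n)$ time into a routing tree with the same sinks and root location, skew at most $b$, and length at most $(1+O(\varepsilon))|T|$.*

*Proof.* Scale so that $b=1$, and put the lowest leaf at height $0$. We may assume that the skew exceeds $1$, so both $|T|$ and the root height exceed $1$. Add a new root at the same location, with an edge of length $2\varepsilon\le2\varepsilon|T|$, and continue to call the tree $T$.

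By Fact 2, there is a height $t\in(1+\varepsilon^2,1+\varepsilon^2+\varepsilon)$, different from all vertex heights, with $N_T(t)\le|T|/\varepsilon$. It can be found by sorting. Subdivide the edges at height $t$. Every root-to-leaf path now contains exactly one vertex of this height.

Let $M$ be $T$ pruned to the leaves of height less than $1/2$. By Fact 2, $N_M(t')\le N_M(1)\le2|T|$ for all $t'\ge1$. Make the following changes, where all heights refer to $T$.

1. For every vertex of height $t$ outside $M$, lengthen its parent edge by $\varepsilon^2$.
2. For every vertex $v$ of height $t$ in $M$, copy the subtree formed by $v$ and its descendants in $M$ of height greater than $1$. Hang the copy from $v$ by an edge of length $\varepsilon^2$.
3. For every copied vertex, move its children outside $M$, with their subtrees, to its copy.

Then prune to the original leaves.

Consider a leaf $q$, and let $x$ be the last vertex of $M$ on its original path from the root. If $h(x)\le1$, this path is unchanged and $h(q)\in[0,1]$. Otherwise $q\notin M$, so $h(q)\in[1/2,1+\varepsilon^2]$. In this case $q$ is lowered by exactly $\varepsilon^2$: by step 1 if $h(x)>t$, and by steps 2 and 3 if $h(x)\le t$. Thus all leaves end at heights in $[0,1]$.

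The length added by the three steps is at most
$$\varepsilon^2N_T(t)+\int_1^tN_M\le\varepsilon|T|+2\varepsilon\cdot2|T|=5\varepsilon|T|.\qquad∎$$

It remains to remove assumption (1).

- Suppose $b>W$. A minimum spanning tree of $S^+$, with leaves attached by edges of length zero, is feasible. So an optimal tree has length at most $W$, and hence skew at most $W$. Replacing $b$ by $W$ leaves the optimum unchanged.
- Suppose $b<\varepsilon W/n$, which includes $b=0$. Solve the instance with bound $\varepsilon W/n$, whose optimum is at most $\mathsf{OPT}$. Then lengthen the leaf edges until the skew is zero. This adds at most $\varepsilon W\le4\varepsilon\,\mathsf{OPT}$.

Finally, if a source is given, connect it to the root. Rescaling $\varepsilon$ by a constant factor completes the proof of Theorem 1.

## 4 Conclusion and future work

We have shown that zero-skew and bounded-skew trees in fixed dimension can be approximated within $1+\varepsilon$ in $O_\varepsilon(n\log n)$ time, with no violation of the skew bound.

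Three questions remain. First, the dependence on $\varepsilon$ is large: the number of sketches alone can be doubly exponential in $1/\varepsilon$. A singly exponential bound would be desirable. Second, our result does not decide whether the exact zero-skew problem in the rectilinear plane is NP-hard, a question recorded in [12]. Third, Charikar et al. [7] also considered trees that must be embedded in the plane without crossings. That restriction couples the layers of our first reduction, and we do not know whether it admits an approximation scheme.
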